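\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\id}{\textup{id}}
\newcommand{\ad}{\textup{ad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Zpq}{Z_{\mathfrak p,\mathfrak q}}
\newcommand{\cstar}{\mathrm C^\ast}
\newcommand{\Star}{{}^\ast}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
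\newtheorem{note}[theorem]{}
\numberwithin{equation}{section}

\title[Strong self-absorption of the Jiang-Su algebra]{A short proof that the Jiang-Su algebra is strongly self-absorbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that inductive limits of generalized dimension drop algebras along standard endomorphisms are strongly self-absorbing. The proof consists of approximately diagonalizing a single path of positive matrices, writing down an explicit unitary for the half flip, and applying Elliott's intertwining argument. With the same tools we construct standard endomorphisms and identify the limits with the algebra originally defined by Jiang and Su.
\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of nuclear $\cstar$-algebras is organized around tensorial absorption of a few special algebras. Following \cite{TW}, one calls a separable unital $\cstar$-algebra $D\ncong\mathbb C$ \textit{strongly self-absorbing} if the map $\id_D\otimes 1_D\colon D\to D\otimes D$ is approximately unitarily equivalent to an isomorphism. For UHF-algebras of infinite type this is a statement about matrices. It is less evident for the Jiang-Su algebra $\cZ$, whose absorption is the regularity hypothesis in the classification of simple nuclear $\cstar$-algebras (see \cite{CGSTW}).

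Jiang and Su \cite{JS} define $\cZ$ as a simple monotracial inductive limit of dimension drop algebras $Z_{p,q}$ with $p$ and $q$ coprime. They obtain strong self-absorption from two facts:
\begin{enumerate}
\item the two factor embeddings $\cZ\to\cZ\otimes\cZ$ are approximately unitarily equivalent (\cite[Proposition 8.3]{JS}),
\item $\cZ$ embeds approximately centrally into itself (\cite[Corollary 8.6]{JS}).
\end{enumerate}
The first is read off from the special form of their connecting maps. The second depends on their KK-theoretic classification results. Ghasemi \cite{G}, building on \cite{E,M1}, takes (1) from \cite{JS} and replaces the second step by an argument with weak Fra\"iss\'e sequences in a category of dimension drop algebras and their tensor products.

Schemaitat \cite{S} works instead with the description of $\cZ$, due to R{\o}rdam and Winter \cite[Theorem 3.4]{RW}, as a limit of copies of $\Zpq$, where $\fp$ and $\fq$ are coprime supernatural numbers of infinite type. His main theorem \cite[Theorem 5.8]{S} says that the limits along sequences of standard endomorphisms are strongly self-absorbing and mutually isomorphic. The proof goes through uniqueness of order zero maps, ultrapowers, a Basic Homotopy Lemma and an asymptotic uniqueness theorem. These produce a special, \textit{unitarily suspended}, endomorphism, with which all others are then compared.

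The purpose of this paper is to prove that theorem without any of these steps (Theorem \ref{th:SSA}). In the picture of R{\o}rdam and Winter, central embeddings are supplied by the UHF fibres, so only (1) is at stake. Call a finite set of matrix valued functions on $[0,1]$ \textit{flat} if conjugation by some unitary path makes all of them almost constant. One formula gives a half flip on any flat subset of $Z_{p,q}$ (Lemma \ref{lem:flip}). The unitary path is not subject to boundary conditions, and this makes flatness easy to verify. After a rotation, the image of a finite set under a standard map consists, approximately, of functions of one path of positive matrices. The eigenvalues of that path hardly move, so it suffices to diagonalize it.

Several ingredients are borrowed. The rotation is a finite-dimensional version of the trick in \cite[3.6]{S}. The half flip unitary is a closed form of the piecewise constructions in \cite[Proposition 8.3]{JS} and \cite[Proposition 5.6]{S}. Flatness is an approximate version of being unitarily suspended, and is close to the small weak variation of Elliott and Gong \cite{EG}. The passage from (1) and (2) to absorption is the usual one (\cite[Theorem 7.2.2]{R}, \cite{TW}). The main contribution here is the direct proof of the half flip for every standard map (Theorem \ref{th:uniqueness}). Apart from textbook facts, the only result we quote in a proof is Elliott's one-sided intertwining.

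The last section is not needed for the main theorem. There we construct standard endomorphisms, and we show that the original limits of Jiang and Su are strongly self-absorbing and isomorphic to the ones above. Thus no classification theorem is needed to recognize $\cZ$ either.

\section{Preliminaries}

This section fixes notation and collects the standard facts we use. All $\Star$-homomorphisms and subalgebras are unital, traces are states and tensor products are minimal. We write $\tr$ for the trace of a matrix or UHF-algebra, and $x\approx_\e y$ for $\norm{x-y}<\e$.

\subsection{Dimension drop algebras}\label{sub:drop}
For natural or supernatural numbers $\fp$ and $\fq$, let
\[
\Zpq\coloneqq\{f\in C([0,1],M_\fp\otimes M_\fq): f(0)\in M_\fp\otimes 1,\ f(1)\in 1\otimes M_\fq\}.
\]
If $p$ and $q$ are coprime natural numbers, $Z_{p,q}$ is called \textit{prime}. We write $\iota\in\Zpq$ for the central element $t\mapsto t\cdot 1$, and $\varphi_t(f)\coloneqq\varphi(f)(t)$ for a map $\varphi$ into $\Zpq$. The traces on $\Zpq$ are the maps $f\mapsto\int\tr(f(t))\,dm(t)$, where $m$ is a probability measure on $[0,1]$. Lebesgue measure gives a faithful trace $\tau_{\mathrm{Leb}}$. An endomorphism $\varphi$ of $\Zpq$ is \textit{standard} if $\tau\circ\varphi=\tau_{\mathrm{Leb}}$ for every trace $\tau$. Such a map is injective.

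For natural numbers $p,q,P,Q$, we let the elements of $Z_{Pp,Qq}$ take their values in $(M_P\otimes M_Q)\otimes(M_p\otimes M_q)$. There are then two embeddings with commuting ranges,
\begin{equation}\label{eq:commuting}
Z_{P,Q}\to Z_{Pp,Qq}: f\mapsto f\otimes 1,\qquad Z_{p,q}\to Z_{Pp,Qq}: g\mapsto 1\otimes g .
\end{equation}

Now let $\fp$ and $\fq$ be of infinite type, that is, $\fp^2=\fp\neq1$ and $\fq^2=\fq\ne1$. Fix increasing sequences of matrix subalgebras $M_{P_n}\subseteq M_\fp$ and $M_{Q_n}\subseteq M_\fq$ with dense unions. We call the subalgebras $Z_{P_n,Q_n}$ the \textit{blocks} of $\Zpq$. Their union is dense. If $Z_{p,q}$ and $Z_{P,Q}$ are blocks, then the commutant of $M_P$ in $M_\fp$ contains a copy of $M_p$, and likewise for $\fq$. So the inclusion of $Z_{P,Q}$ factors through the first map in \eqref{eq:commuting}:
\begin{equation}\label{eq:room}
Z_{P,Q}\subseteq Z_{Pp,Qq}\subseteq\Zpq .
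\end{equation}

\subsection{Positive contractions}\label{sub:positive}
The \textit{distribution} of a positive contraction $k$ in a matrix or UHF-algebra is the state $g\mapsto\tr(g(k))$ on $C([0,1])$. If $k\in M_N$, its \textit{eigenvalue function} $\lambda_k$ sends $y\in(0,1]$ to the $\lceil Ny\rceil$-th smallest eigenvalue of $k$, counted with multiplicity. It does not change under inclusions of matrix algebras, and $\tr(g(k))=\int_0^1g(\lambda_k(y))\,dy$. Weyl's inequality says that $\norm{\lambda_k-\lambda_{k'}}_\infty\le\norm{k-k'}$.

Let $M$ be a matrix algebra, $f=(f_{ij})\in C([0,1],M)$, and $k$ a positive contraction in a unital $\cstar$-algebra $D$. We put
\[
f[k]\coloneqq\sum_{i,j}f_{ij}(k)\otimes e_{ij}\in D\otimes M .
\]
This is compatible with $\Star$-homomorphisms on $D$. By polynomial approximation, $k\mapsto f[k]$ is uniformly continuous, with a modulus that does not depend on $D$.

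\subsection{Intertwining}\label{sub:elliott}
Two $\Star$-homomorphisms $\varphi,\psi\colon A\to D$, with $A$ separable, are \textit{approximately unitarily equivalent}, written $\varphi\approx_{\mathrm u}\psi$, if $\ad(u_n)\circ\varphi\to\psi$ pointwise for some unitaries $u_n\in D$. An algebra $B$ has \textit{approximately inner half flip} if $\id_B\otimes1_B\approx_{\mathrm u}1_B\otimes\id_B$ as maps $B\to B\otimes B$.

We use the following form of Elliott's intertwining argument (\cite[Proposition 2.3.5]{R}). \textit{Let $A\subseteq D$ be separable unital $\cstar$-algebras. Suppose that there are unitaries $w_n\in D$ with
\[
\norm{w_na-aw_n}\to0\quad\text{and}\quad\dist(w_n^*xw_n,A)\to0\qquad(a\in A,\ x\in D).
\]
Then the inclusion is approximately unitarily equivalent to an isomorphism $A\to D$.}

\section{Uniqueness}

In this section we show that $\varphi\otimes1\approx_{\mathrm u}1\otimes\varphi$ for every standard endomorphism $\varphi$ (Theorem \ref{th:uniqueness}). We first construct a half flip on flat sets (Lemma \ref{lem:flip}). Then we show that a path of positive matrices is flat if its distributions stay near Lebesgue measure (Lemmas \ref{lem:positive-flat} and \ref{lem:distribution}). The rotation in \ref{note:rotation} connects the two.

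\begin{defn}\label{def:flat}
A finite set $\cF\subseteq C([0,1],M_N)$ is \textit{$\e$-flat} if there is a unitary $v\in C([0,1],M_N)$ such that
\[
v_s^*f(s)v_s\approx_\e v_t^*f(t)v_t\qquad(f\in\cF,\ s,t\in[0,1]).
\]
For $\cF\subseteq Z_{p,q}$ we take $N=pq$, and we do not require $v$ to lie in $Z_{p,q}$.
\end{defn}

Conjugation by a unitary of $C([0,1],M_N)$ preserves $\e$-flatness. Moving each element of an $\e$-flat set by less than $\eta$ gives an $(\e+2\eta)$-flat set.

\begin{note}\label{note:rotation}
\textbf{Rotations.} Let $p,q\in\mathbb N$ and $M\coloneqq M_p\otimes M_q$. We refer to the four factors of $M\otimes M=M_p\otimes M_q\otimes M_p\otimes M_q$ as legs $1,2,3,4$. Let $X$ be the self-adjoint unitary flipping legs $1$ and $3$, and $Y$ the one flipping legs $2$ and $4$. Thus $\ad(XY)$ is the flip of $M\otimes M$. For $r\in\mathbb R$ put
\[
X^r\coloneqq\tfrac12(1+X)+\tfrac12e^{\pi ir}(1-X),
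\]
and define $Y^r$ in the same way. These are commuting one-parameter unitary groups, living in legs $1,3$ and in legs $2,4$, respectively.

Let $\cF\subseteq Z_{p,q}$ be finite and $\e>0$. Choose $0<\kappa<\frac12$ such that $f(s)\approx_\e f(t)$ whenever $f\in\cF$ and $\abs{s-t}\le\kappa$. Every $Y^r$ commutes with $f(0)\otimes1$ and $1\otimes f(0)$, and every $X^r$ commutes with $f(1)\otimes1$ and $1\otimes f(1)$. Hence, for $f\in\cF$ and $r\in\mathbb R$:
\begin{itemize}
\item[($*$)] The elements $f(s)\otimes1$ and $1\otimes f(s)$ are moved by less than $2\e$ under $\ad(Y^r)$ if $s\le\kappa$, and under $\ad(X^r)$ if $s\ge1-\kappa$.
\end{itemize}
Define
\[
a(s)\coloneqq\min\{1,(1-s)/\kappa\},\qquad b(s)\coloneqq\min\{1,s/\kappa\},\qquad V(s)\coloneqq X^{a(s)}Y^{b(s)} .
\]
Then $V(s)=XY\cdot X^{a(s)-1}Y^{b(s)-1}$, where $a(s)=1$ for $s\le1-\kappa$ and $b(s)=1$ for $s\ge\kappa$. So ($*$) gives
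\begin{equation}\label{eq:V-pointwise}
V(s)(f(s)\otimes1)V(s)^*\approx_{2\e}1\otimes f(s)\qquad(f\in\cF,\ s\in[0,1]).
\end{equation}
Since $V(0)=X$ is trivial in leg $2$ and $V(1)=Y$ is trivial in leg $1$, the unitary $V$ belongs to $Z_{p,q}\otimes M$. In this algebra \eqref{eq:V-pointwise} reads
\begin{equation}\label{eq:V}
V(f\otimes1_M)V^*\approx_{2\e}f[\iota]\qquad(f\in\cF).
\end{equation}
\end{note}

\begin{lemma}\label{lem:flip}
Let $p,q\in\mathbb N$ and let $\cF\subseteq Z_{p,q}$ be $\e$-flat. Then there is a unitary $W\in Z_{p,q}\otimes Z_{p,q}$ such that
\[
W(f\otimes1)W^*\approx_{7\e}1\otimes f\qquad(f\in\cF).
\]
\end{lemma}

\begin{proof}
We keep the notation of \ref{note:rotation}. Take a unitary path as in Definition \ref{def:flat}, and compose it with the map $[0,1]\to[0,1]$ that is $0$ on $[0,\kappa]$, is $1$ on $[1-\kappa,1]$, and is linear in between. This map moves points by at most $\kappa$. So we obtain a unitary path $v$, constant on $[0,\kappa]$ and on $[1-\kappa,1]$, with
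\begin{equation}\label{eq:transport}
\ad(v_tv_s^*)(f(s))\approx_{3\e}f(t)\qquad(f\in\cF,\ s,t\in[0,1]).
\end{equation}
Define a unitary $W\in C([0,1]^2,M\otimes M)$ by
\[
W(s,t)\coloneqq X^{(a(t)-1)a(s)}\,Y^{(b(t)-1)b(s)}\cdot(1\otimes v_tv_s^*)\cdot V(s).
\]
Conjugate $f(s)\otimes1$ by the three factors in turn, starting from the right. The first takes it to $1\otimes f(s)$ up to $2\e$, by \eqref{eq:V-pointwise}. The second takes this to $1\otimes f(t)$ up to $3\e$, by \eqref{eq:transport}. The third fixes $1\otimes f(t)$ up to $2\e$, by ($*$). This proves the estimate.

The algebra $Z_{p,q}\otimes Z_{p,q}$ consists of the functions in $C([0,1]^2,M\otimes M)$ that are trivial in leg $2,1,4,3$ on the edge $s=0$, $s=1$, $t=0$, $t=1$, respectively. On these edges,
\begin{align*}
W(0,t)&=X^{a(t)-1}(1\otimes v_tv_0^*)X, &
W(s,0)&=\big[Y^{-b(s)}(1\otimes v_0v_s^*)Y^{b(s)}\big]X^{a(s)},\\
W(1,t)&=Y^{b(t)-1}(1\otimes v_tv_1^*)Y, &
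W(s,1)&=\big[X^{-a(s)}(1\otimes v_1v_s^*)X^{a(s)}\big]Y^{b(s)}.
\end{align*}
Leg $2$ does not occur in $W(0,t)$, and leg $1$ does not occur in $W(1,t)$. The bracket in $W(s,0)$ equals $1$ if $s\le\kappa$. If $s\ge\kappa$, then $b(s)=1$ and the bracket lives in legs $2,3$. So $W(s,0)$ is trivial in leg $4$. Likewise, the bracket in $W(s,1)$ equals $1$ if $s\ge1-\kappa$ and lives in legs $1,4$ otherwise, so $W(s,1)$ is trivial in leg $3$.
\end{proof}

To diagonalize paths we use a classical property of maps with connected fibres.

\begin{lemma}\label{lem:lifting}
Let $\Phi\colon K\to R$ be a continuous surjection of compact metric spaces with connected fibres, and let $K$ be locally path connected. For every path $\gamma\colon[0,1]\to R$ and $\eta>0$ there is a path $\xi\colon[0,1]\to K$ with $\dist(\Phi(\xi(t)),\gamma(t))<\eta$ for all $t$. The endpoints $\xi(0)\in\Phi^{-1}(\gamma(0))$ and $\xi(1)\in\Phi^{-1}(\gamma(1))$ may be prescribed.
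\end{lemma}

\begin{proof}
The preimage of a compact connected set $C\subseteq R$ is connected. Indeed, if it is split into two disjoint compact sets, then every fibre over $C$ lies in one of them, so their images split $C$.

Choose $0=t_0<\dots<t_n=1$ such that each $C_i\coloneqq\gamma([t_i,t_{i+1}])$ lies in an open ball $O_i$ of radius $\eta/2$, and choose any points $\xi(t_i)\in\Phi^{-1}(\gamma(t_i))$. Then $\xi(t_i)$ and $\xi(t_{i+1})$ lie in the connected set $\Phi^{-1}(C_i)$, hence in one component of the open set $\Phi^{-1}(O_i)$. This component is path connected. Let $\xi|_{[t_i,t_{i+1}]}$ be a path in it joining the two points.
\end{proof}

We write $\Delta_l\coloneqq\{x\in[0,1]^l:x_1\le\dots\le x_l\}$.

\begin{lemma}\label{lem:positive-flat}
Let $k\in C([0,1],M_N)$ be a positive contraction with $\norm{\lambda_{k(s)}-\lambda_{k(t)}}_\infty<\delta$ for all $s,t$. Then $\{k\}$ is $2\delta$-flat.
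\end{lemma}

\begin{proof}
The map $(u,x)\mapsto u\diag(x)u^*$ sends $U(N)\times\Delta_N$ onto the positive contractions in $M_N$. On a fibre, $x$ is constant and $u$ runs through a coset of the unitary group of the commutant of $\diag(x)$. So the fibres are connected, and Lemma \ref{lem:lifting} gives a path $(v_t,x_t)$ with $v_t^*k(t)v_t\approx_{\delta/4}\diag(x_t)$. By Weyl's inequality, $\norm{x_s-x_t}_\infty<\frac32\delta$. Hence $v_s^*k(s)v_s\approx_{2\delta}v_t^*k(t)v_t$.
\end{proof}

\begin{lemma}\label{lem:distribution}
Let $\nu$ be a faithful state on $C([0,1])$ and $\delta>0$. Then $\nu$ has a weak$^*$ neighbourhood $\cN$ such that $\norm{\lambda_k-\lambda_{k'}}_\infty<\delta$ for all $N$ and all positive contractions $k,k'\in M_N$ with distributions in $\cN$.
\end{lemma}

\begin{proof}
Fix an integer $L>3/\delta$. For $0\le j\le L$, let $g_j\in C([0,1])$ be $1$ up to $j/L$, be $0$ from $(j+1)/L$ on, and be linear in between. As $\nu$ is faithful, there are numbers $c_j$ with $\nu(g_j)<c_j<\nu(g_{j+1})$ for $j<L$. Let $\cN$ consist of all states satisfying the same inequalities.

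Let $\alpha$ and $\alpha'$ be the $i$-th smallest eigenvalues of $k$ and $k'$. By symmetry it is enough to show that $\alpha'<\alpha+3/L$. Put $j\coloneqq\lceil L\alpha\rceil$. The claim is clear if $j=L$. Otherwise
\[
i/N\le\tr(g_j(k))<c_j<\tr(g_{j+1}(k')),
\]
so $k'$ has more than $i$ eigenvalues below $(j+2)/L$. Thus $\alpha'<(j+2)/L<\alpha+3/L$.
\end{proof}

\begin{theorem}\label{th:uniqueness}
Let $\fp$ and $\fq$ be of infinite type and let $\varphi$ be a standard endomorphism of $\Zpq$. Then $\varphi\otimes1\approx_{\mathrm u}1\otimes\varphi$ as maps $\Zpq\to\Zpq\otimes\Zpq$.
\end{theorem}

\begin{proof}
Let $\cF$ be a finite subset of a block $Z_{p,q}$, let $\e>0$, and take $M$ and $V$ from \ref{note:rotation}. Choose $\delta>0$ such that $f[k]\approx_\e f[k']$ for $f\in\cF$ and all positive contractions $k\approx_{2\delta}k'$. Let $\cN$ be the neighbourhood that Lemma \ref{lem:distribution} provides for Lebesgue measure and $\delta$.

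Applying $\varphi\otimes\id_M$ to \eqref{eq:V}, we see that the unitary $(\varphi\otimes\id_M)(V)$ conjugates $\varphi(f)\otimes1_M$ to $f[\varphi(\iota)]$, with an error less than $2\e$. Moreover, every $\varphi_t(\iota)$ has Lebesgue distribution, because $\varphi$ is standard. Take a large block $Z_{P,Q}$. Approximate each $\varphi(f)$ by some $f'\in Z_{P,Q}$, the element $\varphi(\iota)$ by a positive contraction $k\in Z_{P,Q}$, and $(\varphi\otimes\id_M)(V)$ by a unitary $V'\in Z_{P,Q}\otimes M$. If the approximations are close enough, then by continuity of the functional calculus
\begin{enumerate}[label=(\alph*)]
\item $f'\approx_\e\varphi(f)$ and $V'(f'\otimes1_M)V'^*\approx_{2\e}f[k]$ for all $f\in\cF$,
\item the distribution of $k(t)$ lies in $\cN$ for all $t\in[0,1]$.
\end{enumerate}

By (b) and Lemmas \ref{lem:distribution} and \ref{lem:positive-flat}, the set $\{k\}$ is $2\delta$-flat, say by means of $v$. Since
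\[
(v_t\otimes1_M)^*\,f[k(t)]\,(v_t\otimes1_M)=f[v_t^*k(t)v_t],
\]
the set $\{f[k]:f\in\cF\}$ is $\e$-flat. By (a), $\{f'\otimes1_M:f\in\cF\}$ is then a $5\e$-flat subset of $Z_{Pp,Qq}$. Under the inclusions \eqref{eq:room}, the element $f'\otimes1_M$ is just $f'$. So Lemma \ref{lem:flip}, applied in $Z_{Pp,Qq}$, gives a unitary $W\in\Zpq\otimes\Zpq$ with $W(f'\otimes1)W^*\approx_{35\e}1\otimes f'$. Therefore
\[
W(\varphi(f)\otimes1)W^*\approx_{37\e}1\otimes\varphi(f)\qquad(f\in\cF).
\]
As the blocks have dense union, the theorem follows.
\end{proof}

\section{Strongly self-absorbing models}

We now combine Theorem \ref{th:uniqueness} with the commuting embeddings \eqref{eq:commuting} to prove the main theorem (Theorem \ref{th:SSA}). The link is a local version of \cite[Theorem 7.2.2]{R}, whose proof we include.

\begin{defn}
Let $E$ and $A$ be unital $\cstar$-algebras. We say that $E$ \textit{maps almost centrally} into $A$ if, for all finite $\cF\subseteq A$ and $\e>0$, there is a $\Star$-homomorphism $\theta\colon E\to A$ such that $\dist(f,A\cap\theta(E)')<\e$ for all $f\in\cF$.
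\end{defn}

\begin{prop}\label{prop:absorption}
Let $A$ and $B$ be separable and unital, and let $B$ have approximately inner half flip. Suppose that every finite subset of $B$ lies arbitrarily close to subalgebras $E\subseteq B$ that map almost centrally into $A$. Then $\id_A\otimes1_B$ is approximately unitarily equivalent to an isomorphism $A\to A\otimes B$.
\end{prop}

\begin{proof}
Let $\cF\subseteq A$ and $\cG\subseteq B$ be finite sets of contractions and let $\e>0$. Some unitary of $B\otimes B$ conjugates $g\otimes1$ to $1\otimes g$ for all $g\in\cG$, with an error less than $\e$. Approximating this unitary and the elements of $\cG$, we find a subalgebra $E$ as in the statement, a unitary $W\in E\otimes B$ and contractions $g'\in E$ such that
\[
W(g'\otimes1)W^*\approx_\e1\otimes g\qquad(g\in\cG).
\]
Choose $\theta\colon E\to A$ and, for each $f\in\cF$, an element $f'\approx_\e f$ commuting with $\theta(E)$. The unitary $w\coloneqq(\theta\otimes\id_B)(W)\in A\otimes B$ commutes with $f'\otimes1$. Hence $\norm{[w,f\otimes1]}<2\e$, and
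\[
w(f'\theta(g')\otimes1)w^*=(f'\otimes1)\,w(\theta(g')\otimes1)w^*\approx_{2\e}f\otimes g .
\]
So $\dist(w^*(f\otimes g)w,A\otimes1)<2\e$. The elementary tensors span a dense subspace of $A\otimes B$, and therefore \ref{sub:elliott} applies to $A\otimes1\subseteq A\otimes B$.
\end{proof}

\begin{defn}
Let $\fp$ and $\fq$ be supernatural numbers of infinite type. A \textit{standard model} of type $(\fp,\fq)$ is an inductive limit $\varinjlim(\Zpq,\varphi_n)$, where $(\varphi_n)_{n=1}^\infty$ is any sequence of standard endomorphisms of $\Zpq$.
\end{defn}

\begin{lemma}\label{lem:model}
A standard model $A$ of type $(\fp,\fq)$ has approximately inner half flip, and every block of $\Zpq$ maps almost centrally into $A$.
\end{lemma}

\begin{proof}
The connecting maps are injective, so $A$ is the closure of an increasing union of copies $A_n$ of $\Zpq$. For a finite subset of $A_n$, Theorem \ref{th:uniqueness} gives approximate half flips in $A_{n+1}\otimes A_{n+1}$. This proves the first claim. Every finite subset of $A$ is close to a block $Z_{P,Q}$ of some $A_n$. By \eqref{eq:commuting} and \eqref{eq:room}, the commutant of this block in $A_n$ contains a copy of any given block $Z_{p,q}$.
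\end{proof}

\begin{theorem}\label{th:SSA}
Let $\fp$ and $\fq$ be supernatural numbers of infinite type. For every sequence $(\varphi_n)_{n=1}^\infty$ of standard endomorphisms of $\Zpq$, the $\cstar$-algebra $\varinjlim(\Zpq,\varphi_n)$ is strongly self-absorbing. Up to isomorphism it does not depend on the sequence.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be standard models of type $(\fp,\fq)$. Finite subsets of $B$ lie arbitrarily close to copies of blocks. By Lemma \ref{lem:model} and Proposition \ref{prop:absorption}, the map $\id_A\otimes1_B$ is approximately unitarily equivalent to an isomorphism $A\to A\otimes B$. Since $A\ncong\mathbb C$, the case $B=A$ is the first claim. Exchanging the roles of $A$ and $B$ gives $A\cong A\otimes B\cong B$.
\end{proof}

\begin{remark}
The stationary limit of \cite[Definition 5.7]{S} is taken along a standard endomorphism, so Theorem \ref{th:SSA} contains both assertions of \cite[Theorem 5.8]{S}. We have not used that $\fp$ and $\fq$ are coprime.
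\end{remark}

\section{Existence and the original model}

In this section we construct standard endomorphisms (Theorem \ref{th:existence}) and treat the limits of Jiang and Su (Theorem \ref{th:JS}). Both rest on two lemmas about maps between finite dimension drop algebras. Such results go back to \cite{JS}, and elementary versions were given by Masumoto (\cite{M1}, \cite[Section 3]{M2}). With Lemma \ref{lem:lifting} at hand their proofs are short.

\begin{note}\label{note:reps}
\textbf{Representations.} Let $Z_{p,q}$ be prime. Let $R_N$ be the space of $\Star$-homomorphisms $Z_{p,q}\to M_N$, which is compact and metrizable in the topology of pointwise convergence. Write $f(0)=f_0\otimes1$ and $f(1)=1\otimes f_1$. The irreducible representations of $Z_{p,q}$ are $f\mapsto f_0$, $f\mapsto f_1$ and $f\mapsto f(t)$ for $0<t<1$. Moreover, $q$ copies of $f_0$ make up $f(0)$, and $p$ copies of $f_1$ make up $f(1)$. So every element of $R_N$ is unitarily equivalent to one of the form
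\[
\rho_x(f)\coloneqq\diag\big(\underbrace{f_0,\dots,f_0}_{i},f(x_1),\dots,f(x_l),\underbrace{f_1,\dots,f_1}_{j}\big),
\]
where $0\le i<q$, $0\le j<p$ and $x\in\Delta_l$. Reading $N=ip+lpq+jq$ modulo $q$ and modulo $p$ shows that $N$ determines $i$, $j$ and $l$, and that these numbers exist once $N\ge2pq$. Put
\[
d(\pi,\pi')\coloneqq\norm{\lambda_{\pi(\iota)}-\lambda_{\pi'(\iota)}}_\infty\qquad(\pi,\pi'\in R_N).
\]
Then $d(\rho_x,\rho_{x'})=\norm{x-x'}_\infty$. In particular, $x$ is determined by the equivalence class of $\rho_x$. Hence, as in Lemma \ref{lem:positive-flat}, the continuous surjection
\[
\Phi\colon U(N)\times\Delta_l\to R_N:(u,x)\mapsto\ad(u)\circ\rho_x
\]
has connected fibres.

Finally, let $\rho_x\in R_P$ and $Q\in\mathbb N$. To bring $\rho_x\otimes1_Q\in R_{PQ}$ into the above form, one permutes the basis so that the $Q$ copies of each summand are adjacent, and groups the surplus copies of $f_0$ and $f_1$ into copies of $f(0)$ and $f(1)$. The permutation matrix $T$ which does this is independent of $x$. So for every $x$ there is $x^\sharp$ with
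\begin{equation}\label{eq:amplify}
\Phi(u,x)\otimes1_Q=\Phi((u\otimes1_Q)T,x^\sharp)\qquad(u\in U(P)).
\end{equation}
The same holds, with another permutation matrix, if the identity is the left tensor factor.
\end{note}

\begin{lemma}\label{lem:finite-uniqueness}
Let $Z_{p,q}$ be prime, $\cF\subseteq Z_{p,q}$ finite and $\e>0$. There is $\delta>0$ such that the following holds for all $P,Q\in\mathbb N$ and all $\Star$-homomorphisms $\varphi,\psi\colon Z_{p,q}\to Z_{P,Q}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d(\varphi_s,\varphi_t)<\delta$ for all $s,t$, then $\varphi(\cF)$ is $\e$-flat.
\item If $d(\varphi_t,\psi_t)<\delta$ for all $t$, then there is a unitary $w\in Z_{P,Q}$ with $w\varphi(f)w^*\approx_\e\psi(f)$ for all $f\in\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<\delta<\e/3$ such that $f(s)\approx_{\e/3}f(t)$ whenever $f\in\cF$ and $\abs{s-t}<3\delta$. Lemma \ref{lem:lifting}, applied to $\Phi$, gives paths $(u_t,x_t)$ and $(u'_t,x'_t)$ with
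\[
u_t^*\varphi_t(f)u_t\approx_\delta\rho_{x_t}(f),\qquad u_t'^*\psi_t(f)u'_t\approx_\delta\rho_{x'_t}(f)\qquad(f\in\cF\cup\{\iota\}).
\]
We prescribe their endpoints as in \eqref{eq:amplify}. Then $u'_0u_0^*\in M_P\otimes1$ and $u'_1u_1^*\in1\otimes M_Q$, so $w\coloneqq u'u^*$ lies in $Z_{P,Q}$. By Weyl's inequality, $d(\varphi_t,\rho_{x_t})<\delta$ and $d(\psi_t,\rho_{x'_t})<\delta$.

In case (i) we get $\norm{x_s-x_t}_\infty<3\delta$. For $f\in\cF$ this gives $\rho_{x_s}(f)\approx_{\e/3}\rho_{x_t}(f)$, and so $u_s^*\varphi_s(f)u_s\approx_\e u_t^*\varphi_t(f)u_t$. In case (ii) we get $\norm{x_t-x'_t}_\infty<3\delta$. In the same way $u_t^*\varphi_t(f)u_t\approx_\e u_t'^*\psi_t(f)u'_t$, which is the claim about $w$.
\end{proof}

\begin{lemma}\label{lem:finite-existence}
Let $Z_{p,q}$ be prime and $\eta>0$. Whenever $P$ and $Q$ are large enough, there is a $\Star$-homomorphism $\psi\colon Z_{p,q}\to Z_{P,Q}$ with $\norm{\lambda_{\psi_t(\iota)}-\id_{(0,1]}}_\infty<\eta$ for all $t$.
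\end{lemma}

\begin{proof}
For large $N$, let $\sigma_N\coloneqq\rho_{(1/l,2/l,\dots,1)}\in R_N$. As $N\to\infty$, the numbers $i$ and $j$ stay bounded and $l\to\infty$, so $\lambda_{\sigma_N(\iota)}\to\id_{(0,1]}$ uniformly. Write $\sigma_P\otimes1_Q=\Phi(u_0,x)$ and $1_P\otimes\sigma_Q=\Phi(u_1,x')$. Join $u_0$ to $u_1$ by a unitary path $(u_t)$, and put $\psi_t\coloneqq\Phi(u_t,(1-t)x+tx')$. This defines a $\Star$-homomorphism into $Z_{P,Q}$, and $\lambda_{\psi_t(\iota)}=(1-t)\lambda_{\sigma_P(\iota)}+t\lambda_{\sigma_Q(\iota)}$.
\end{proof}

\begin{theorem}\label{th:existence}
If $\fp$ and $\fq$ are coprime and of infinite type, then $\Zpq$ has a standard endomorphism.
\end{theorem}

\begin{proof}
Let $C_1\subseteq C_2\subseteq\cdots$ be the blocks. Choose increasing finite sets $\cF_n\subseteq C_n$ whose union contains a dense subset of each block. Choose numbers $\delta_n$ decreasing to $0$ such that $\delta_n$ satisfies Lemma \ref{lem:finite-uniqueness} for $\cF_n$ and $2^{-n}$. Lemma \ref{lem:finite-existence}, with $\eta=\delta_n/2$, gives maps $\psi_n\colon C_n\to C_{m_n}$, where $m_1<m_2<\cdots$.

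Lemma \ref{lem:finite-uniqueness}(ii) applies to $\psi_n$ and $\psi_{n+1}|_{C_n}$, viewed as maps into $C_{m_{n+1}}$. Conjugation does not change eigenvalue functions. So, after conjugating $\psi_2,\psi_3,\dots$ in turn, we have $\psi_{n+1}(f)\approx_{2^{-n}}\psi_n(f)$ for $f\in\cF_n$. The maps $\psi_n$ then converge pointwise on every block, and the limit extends to an endomorphism $\psi$ of $\Zpq$. By construction $\tr(\psi_t(g(\iota)))=\int_0^1g(y)\,dy$ for all $t$ and all $g\in C([0,1])$. By the description of traces in \ref{sub:drop}, $\psi$ is standard.
\end{proof}

The algebra $\cZ$ constructed in \cite[Section 2]{JS} satisfies the hypotheses of the last theorem.

\begin{theorem}\label{th:JS}
Let $A$ be a simple unital $\cstar$-algebra with a unique trace. Suppose that $A$ is the closure of an increasing union of prime dimension drop algebras $A_n=Z_{p_n,q_n}$. Then $A$ is strongly self-absorbing, and it is isomorphic to every standard model of type $(\fp,\fq)$ with $\fp$ and $\fq$ coprime.
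\end{theorem}

\begin{proof}
\textbf{(I)} The trace $\tau$ of $A$ is faithful, since $A$ is simple. For any choice of traces $\tau_m$ on $A_m$, we have $\tau_m\to\tau$ pointwise on each $A_n$. Indeed, after extending the $\tau_m$ to states on $A$, every weak$^*$ cluster point is a trace. So for $\iota\in A_n$, the distribution of $\pi(\iota)$ tends to the faithful state $g\mapsto\tau(g(\iota))$ as $m\to\infty$, uniformly over all finite-dimensional representations $\pi$ of $A_m$.

In particular, the spectrum of $\pi(\iota)$ eventually meets any given open subinterval of $[0,1]$. This forces $p_m,q_m\to\infty$, and we may assume that all $p_m,q_m\ge2$. Furthermore, Lemma \ref{lem:distribution} gives:
\begin{itemize}
\item[($**$)] For all $n$ and $\delta>0$ there is $m\ge n$ such that $d(\pi|_{A_n},\pi'|_{A_n})<\delta$ for any two representations $\pi,\pi'$ of $A_m$ of the same finite dimension.
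\end{itemize}

\noindent\textbf{(II)} Let $\cF\subseteq A_n$ be finite and $\e>0$. Take $\delta$ from Lemma \ref{lem:finite-uniqueness} and then $m$ from ($**$). By Lemma \ref{lem:finite-uniqueness}(i), $\cF$ is $\e$-flat as a subset of $A_m$. In view of Lemma \ref{lem:flip}, $A$ has approximately inner half flip.

Keep $\cF$, $\e$ and $m$, write $A_m=Z_{p,q}$, and let $E$ be any prime dimension drop algebra. By Lemma \ref{lem:finite-existence}, $E$ maps into $Z_{p^r,q^r}$ for some $r$, and $Z_{p^{r+1},q^{r+1}}$ maps into $A_{m'}$ for some $m'\ge m$. Composing with \eqref{eq:commuting}, we obtain $\Star$-homomorphisms $\gamma\colon A_m\to A_{m'}$ and $\theta\colon E\to A_{m'}$ with commuting ranges. By ($**$), Lemma \ref{lem:finite-uniqueness}(ii) applies to $\gamma|_{A_n}$ and the inclusion $A_n\subseteq A_{m'}$. It gives a unitary $w$ with $w\gamma(f)w^*\approx_\e f$ for $f\in\cF$. The elements $w\gamma(f)w^*$ commute with the range of $\ad(w)\circ\theta$. Hence $E$ maps almost centrally into $A$.

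\smallskip
\noindent\textbf{(III)} By (II) and Proposition \ref{prop:absorption}, $A$ is strongly self-absorbing. Let $B$ be a standard model of type $(\fp,\fq)$, with $\fp$ and $\fq$ coprime. The blocks of $\Zpq$ are prime, so (II), Lemma \ref{lem:model} and Proposition \ref{prop:absorption} give $A\cong A\otimes B$. Conversely, each $A_n$ maps into a block by Lemma \ref{lem:finite-existence}, and hence almost centrally into $B$ by Lemma \ref{lem:model}. So Proposition \ref{prop:absorption} also gives $B\cong B\otimes A$.
\end{proof}

\end{document}
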